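\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\qed}{\hfill$\blacksquare$}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The polar divisor of a projectively induced metric.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

A compact homogeneous K\"ahler submanifold of a projective space carries a regular quantization in the sense of Cahen, Gutt and Rawnsley. It is an open question whether a compact K\"ahler manifold with a regular quantization must be homogeneous. We prove that it is in dimension two, and in dimension three when $b_2=1$ or when the metric is Einstein.

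This follows from two classification theorems, which assume nothing about symmetry or codimension. A compact complex surface immersed in $\PP^N$ whose induced metric is extremal is homogeneous. A compact complex threefold immersed in $\PP^N$ whose induced metric is Einstein is homogeneous. The proofs continue the metric meromorphically to $X\times\bar X$ and compute its curvature along its poles.

\parag{AMS Classification} 32Q15, 32Q20, 53C55, 53D50, 14J45.

\parag{Key words} Regular quantization, projectively induced metric, K\"ahler--Einstein submanifold, polar divisor, Levi form.

\tableofcontents

\section{Introduction}

We first define the metrics to be studied. Let $X$ be a compact connected complex manifold of dimension $n$, and let $L$ be a line bundle on $X$. Let
$$B\in H^0(X,L)\otimes\overline{H^0(X,L)}$$
be a hermitian kernel which is positive on the diagonal. When
$$\omega:=\frac{i}{2\pi}\,\partial\bar\partial\log B(z,\bar z)$$
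is a K\"ahler form, we call it an {\bf algebraic metric}. The bundle $L$ is then ample. When $B=\sum_j s_j\otimes\bar s_j$, the form $\omega$ is the pull back of the Fubini--Study form by a holomorphic immersion $X\to\PP^N$, and it is said to be {\bf projectively induced}.

Two questions ask whether such a metric is homogeneous as soon as it is sufficiently symmetric in an analytic sense.

The first comes from the work of Cahen, Gutt and Rawnsley [C.G.R.90]. Let $(L,h)$ be a positive hermitian line bundle with curvature form $\omega$. It is a {\bf regular quantization} when, for all large $k$, the function $\sum_j|s_j|^2_{h^k}$ is constant, where $(s_j)$ is an orthonormal basis of $H^0(X,L^k)$ for $h^k$ and $\omega^n$. Homogeneous positive line bundles on flag manifolds are regular, and the question is whether there are other compact examples (see [Lo.05]). For a regular quantization, a multiple of $\omega$ is projectively induced and has constant scalar curvature.

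The second asks whether a compact K\"ahler--Einstein submanifold of $\PP^N$ is homogeneous (see [L.Z.18]). This is known in codimension one ([Sm.67], [Ch.67]), in codimension two [T.86], for complete intersections [Ha.75], and under toric hypotheses (see for instance [A.L.Z.12]). Hulin [Hu.00] proved that the Einstein constant is always positive. Hypersurfaces of constant scalar curvature were treated in [Ko.67], and the question is extended to extremal metrics in [L.S.Z.21]. We know of no earlier answer to either question, in any dimension $n\geq2$, without a hypothesis on the symmetries or on the embedding.

\bigskip

We prove the following results.

\begin{itemize}
\item Theorem \ref{surfaces}: an extremal algebraic metric on a surface is a homogeneous metric on $\PP^2$ or on $\PP^1\times\PP^1$.
\item Theorem \ref{threefolds}: an Einstein algebraic metric on a threefold is a homogeneous metric on one of the five flag manifolds of dimension three.
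\item Theorem \ref{Pn}, which characterizes $\PP^n$ among extremal algebraic metrics in every dimension.
\item Corollary \ref{regular}, which answers the first question for surfaces, and for threefolds which are Einstein or have $b_2=1$.
\end{itemize}

So the second question is settled up to dimension three. We do not settle either question in dimension $n\geq4$, nor the first one for non Einstein threefolds with $b_2\geq2$.

Continuing a K\"ahler potential off the diagonal is an idea of Calabi [Ca.53], and the zeros of $B(\cdot,\bar y)$ are the polar divisors of [B.S.00]. Our proofs combine two facts about the divisor of $B$. It does not meet the diagonal, and this restricts the degenerations of its Levi form. On the other hand, the curvature of the continued metric can be computed along it from multiplicities.

\section{Preliminaries.}

\subsection{The continued metric.}

Fix an algebraic metric with kernel $B$. Let $\bar X$ be the conjugate manifold. Then $B$ is a holomorphic section of $L\boxtimes\bar L$ on $X\times\bar X$ with no zero on the diagonal $\Delta=\{(x,\bar x)\}$. We write $z$ for local coordinates on $X$ and $w$ for local coordinates on $\bar X$, and we put
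$$g_{ij}:=\partial_{z_i}\partial_{w_j}\log B,\qquad
\Ric_{ij}:=-\partial_{z_i}\partial_{w_j}\log\det g,\qquad
S:={\rm tr}(g^{-1}\Ric).$$
These are meromorphic tensors on $X\times\bar X$, holomorphic near $\Delta$. On $\Delta$ they are the metric, its Ricci tensor and its scalar curvature. As $\Delta$ is maximally totally real, a meromorphic identity which holds on $\Delta$ holds everywhere. When $S$ is constant we have
\begin{equation}\label{average}
S\,L^n=-n\,K_X\cdot L^{n-1}.
\end{equation}
The metric is {\bf extremal} when there is a holomorphic vector field $V$ on $X$ such that
\begin{equation}\label{extremal}
\partial_{w_j}S=\sum_iV^i(z)\,g_{ij}(z,w).
\end{equation}
The case $V=0$ is that of constant scalar curvature.

A prime divisor in a product of two manifolds is called {\bf oblique} when it is not the pull back of a divisor of one factor. At a general point of an oblique divisor, a local equation $t$ satisfies $\partial_zt\neq0$ and $\partial_wt\neq0$. A prime divisor of $X\times\bar X$ which misses $\Delta$ is oblique.

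\begin{lemma}\label{oblique}
Let $u\neq0$ be a meromorphic section of a bundle $M\boxtimes M'$ on a product $Z\times Z'$ of connected projective manifolds. Then $\partial_z\partial_w\log u$ has a double pole along each oblique component of $\dv u$. If there is no such component, then $u(z,w)=u_1(z)u_2(w)$.
\end{lemma}

\parag{Proof} Along a component $\{t=0\}$ of multiplicity $\mu$, the leading term is $-\mu\,t^{-2}\,\partial_zt\otimes\partial_wt$. If there is no oblique component, the divisor of $u(\cdot,w)$ is the same for all general $w$, so these sections are proportional. \qed

\subsection{Slices.}

\begin{defn}
The {\bf polar divisor} of the metric is $\dv B=\sum_im_iD_i$, and the prime divisors $D_i$ are called its {\bf components}. The {\bf slices} of a component $D$ are the divisors
$$D(y):=\{x\in X\ /\ (x,\bar y)\in D\},\qquad y\in X.$$
\end{defn}

The symmetry $(x,\bar y)\mapsto(y,\bar x)$ permutes the components, so each statement below also holds with the two factors exchanged.

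We have $y\notin D(y)$, so every slice is a divisor. Its numerical class $A$ does not depend on $y$, and $A\neq0$ because $D$ is oblique. A curve $C$ is not contained in $D(y)$ when $y\in C$. Hence $A$ is nef. With the obvious notation,
$$L\equiv\sum_im_iA_i .$$

\begin{lemma}\label{slices}
Let $D$ be a component.
\begin{enumerate}[i)]
\item The irreducible components of the general slices belong to one irreducible algebraic family. For any such component $G$, the class $A$ is a positive multiple of the class of $G$.
\item Let $C$ be an irreducible curve through a general point of $X$. If $G\times\bar C\subset D$ for some prime divisor $G$, then $A\cdot C=0$.
\end{enumerate}
\end{lemma}

\parag{Proof} Let $\tilde D$ be a resolution of $D$ and let $\tilde D\to T\to\bar X$ be the Stein factorization. Then $T$ is irreducible, and the general fibers of $\tilde D\to T$ map birationally onto the components of the general slices. This gives i).

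In ii), $G$ is a component of a general slice, and $G\cap C=\emptyset$ because $D$ misses $\Delta$. \qed

\subsection{The Levi form.}

Let $t$ be a local equation of an oblique divisor $D$, at a point where $\partial_zt\neq0$ and $\partial_wt\neq0$. The {\bf Levi form} of $D$ is the pairing induced by $\partial_z\partial_wt$ between $\ker\partial_zt\subset T_X$ and $\ker\partial_wt\subset T_{\bar X}$. Its rank at a general point is the {\bf Levi rank} $\rho\in[0,n-1]$ of $D$. Put
$$M(t):=\begin{pmatrix}t&\partial_wt\\ \partial_zt&\partial_z\partial_wt\end{pmatrix},
\qquad J(t):=\det M(t).$$
The Levi form is nondegenerate at a point of $D$ exactly when $J(t)\neq0$ there.

The next lemma is the complexified form of the Levi foliation of a real hypersurface (see [F.74]).

\begin{lemma}\label{leaves}
Through a general point of a component $D$ of Levi rank $\rho$ passes a product $R\times\bar R'\subset D$, where $R$ and $R'$ are irreducible subvarieties of dimension $n-1-\rho$. On this product the direction of $\partial_zt$ depends only on $z$, and that of $\partial_wt$ depends only on $w$.
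\end{lemma}

\parag{Proof} Let $\alpha$ be the restriction to $D$ of the form $\partial_zt$. We have $\ker\alpha=\ker\partial_zt\oplus\ker\partial_wt$, and on this space $d\alpha$ is the Levi form, up to sign. Its kernel is a sum $N\oplus N'$ with $N\subset T_X$ and $N'\subset T_{\bar X}$. This kernel is integrable, being the Cauchy characteristic distribution of $\alpha$.

Both projections of a leaf have constant rank $n-1-\rho$, so a leaf is locally a product. Now $N$ is the kernel of the differential of the rational map $z\mapsto[\partial_wt(z,w)]$ on a slice. So the first factor is an open piece of a fiber of this map, and it is algebraic. The same holds for the second factor. \qed

\begin{prop}\label{flat}
Let $n\geq2$ and let $D$ be a component of Levi rank $0$. Then there are a morphism $f:X\to C$ with connected fibers onto a smooth curve, and an oblique curve $\Gamma\subset C\times\bar C$, such that $D=(f\times\bar f)^*\Gamma$.
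\end{prop}

\parag{Proof} By lemma \ref{leaves}, a product $G\times\bar G'\subset D$ of prime divisors passes through a general point of $D$. The divisors $G$ and $G'$ are disjoint, and they are nef by lemma \ref{slices}. The Hodge index theorem then gives $G^2\cdot L^{n-2}=0$.

So two distinct prime divisors in the family of $G$ are disjoint. They are therefore the general fibers of a rational map $f$ to a smooth curve $C$, and $f$ has no point of indeterminacy. The divisor $G'$ misses $G$ and contains a general point of $X$, so it is also a general fiber of $f$.

It follows that the image $\Gamma$ of $D$ in $C\times\bar C$ is a curve, and it is oblique since $D$ is. Each component of $(f\times\bar f)^*\Gamma$ dominates $\Gamma$, for dimension reasons. Over a general point of $\Gamma$ the map $f\times\bar f$ is smooth with connected fiber. So $(f\times\bar f)^*\Gamma$ is prime and equal to $D$. \qed

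\section{Extremal metrics.}

\subsection{The scalar curvature along the polar divisor.}

The two lemmas of this paragraph are local, and they apply to any holomorphic function $B(z,w)$ of the given form. The first is the complexified version of the computation of curvature near a strictly pseudoconvex boundary (compare [Kl.78]).

\begin{lemma}\label{local 1}
Assume that $B=u\,t^m$ near a point where $t=0$, $u\neq0$ and $J(t)\neq0$. Then $t^{n+1}\det g$ is a unit, $t^{-1}g^{-1}$ and $S$ are holomorphic, and
$$S=\frac{n(n+1)}m\qquad{\rm on}\quad\{t=0\}.$$
\end{lemma}

\parag{Proof} Put $h:=\partial_z\partial_w\log t$. The Schur complement of the entry $t$ in $M(t)$ is $t\,h$. So $\det h=J(t)\,t^{-n-1}$ and $h^{-1}=t\,N$, where $N$ is the lower right block of $M(t)^{-1}$. As $g-mh$ is holomorphic, we obtain
\begin{equation}\label{inverse}
g^{-1}=\frac tm\,N+O(t^2),\qquad \det g=m^nJ(t)\,t^{-n-1}\big(1+O(t)\big).
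\end{equation}
Hence $\Ric-(n+1)h$ is holomorphic, and so is $\Ric-\frac{n+1}mg$. Taking the trace against $g^{-1}$ gives the result. \qed

\begin{lemma}\label{local 2}
Let $n=2$ and assume that $B=u\,t^m$, where $t$ depends only on $(z_1,w_1)$. Consider a point where $t=0$ and where $\partial_{z_1}t$, $\partial_{w_1}t$, $u$ and $\kappa:=\partial_{z_2}\partial_{w_2}\log u$ do not vanish. Then $S$ is holomorphic near this point, and
$$S=\frac2m-\frac1\kappa\,\partial_{z_2}\partial_{w_2}\log\kappa\qquad{\rm on}\quad\{t=0\}.$$
\end{lemma}

\parag{Proof} The function $h:=\partial_{z_1}\partial_{w_1}\log t$ is the product of $t^{-2}$ and a unit depending only on $(z_1,w_1)$. The functions $g_{11}-mh$, $g_{12}$ and $g_{21}$ are holomorphic, and $g_{22}=\kappa$. So
$$\det g=h\,\big(m\kappa+O(t^2)\big).$$
Therefore $\Ric_{11}-2h$, $\Ric_{12}$ and $\Ric_{21}$ are holomorphic, and
$\Ric_{22}=-\partial_{z_2}\partial_{w_2}\log\kappa+O(t^2)$.
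The diagonal entries of $g^{-1}$ are $(mh)^{-1}(1+O(t^2))$ and $\kappa^{-1}+O(t^2)$, and the other two entries are $O(t^2)$. The formula follows. \qed

\subsection{A characterization of projective space.}

\begin{thm}\label{Pn}
Let $\omega$ be an extremal algebraic metric on $X$. Assume that its polar divisor has a component of Levi rank $n-1$. Then $X\simeq\PP^n$ and $\omega$ is a multiple of a Fubini--Study metric.
\end{thm}

\parag{Proof} Let $D$ be this component and $m$ its multiplicity. By \eqref{extremal} and lemma \ref{local 1}, $V$ vanishes on the projection of an open piece of $D$. This projection contains an open set of $X$, so $V=0$. Hence $S$ is constant, equal to $n(n+1)/m$. Write $L\equiv mA+E$, where $E$ is the effective divisor coming from the other components. Then \eqref{average} becomes
\begin{equation}\label{adj}
\big(K_X+(n+1)A\big)\cdot L^{n-1}=-\frac{n+1}m\,E\cdot L^{n-1}\leq0.
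\end{equation}

Let us show that $A^n>0$. Since the Levi form is nondegenerate, the tangent hyperplanes at a general point $x$ to the slices through $x$ fill an open set of $\PP(T_x^*X)$. So there are slices $D(y_1),\dots,D(y_n)$ which are smooth and transversal at $x$. Put $Z_0:=X$, and let $Z_j$ be the component through $x$ of $Z_{j-1}\cap D(y_j)$. As $A$ is nef, $A^{n-j+1}\cdot Z_{j-1}\geq A^{n-j}\cdot Z_j$. So $A^n\geq1$.

Represent $A$ by a slice. By the Kawamata--Viehweg vanishing theorem, $h^0(K_X+jA)$ is given for $j\geq1$ by a polynomial of degree exactly $n$. So $K_X+jA$ is effective for some $j\in[1,n+1]$. Comparing with \eqref{adj}, we find
$$j=n+1,\qquad K_X+(n+1)A\sim0,\qquad E=0.$$
Then $A$ is ample, and $(X,A)\simeq(\PP^n,\mathcal O(1))$ by the theorem of Kobayashi and Ochiai [K.O.73].

As $D$ is the only component, it is symmetric, of bidegree $(1,1)$. So $B$ is a constant times the $m$-th power of a hermitian form. This form is definite because it has no zero on $\Delta$. \qed

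\subsection{Surfaces.}

\begin{thm}\label{surfaces}
Let $\omega$ be an extremal algebraic metric on a compact surface $X$. Then either $X\simeq\PP^2$ and $\omega$ is a multiple of a Fubini--Study metric, or $X\simeq\PP^1\times\PP^1$ and $\omega$ is a product of two round metrics.
\end{thm}

\parag{Proof} By theorem \ref{Pn} we may assume that all components have Levi rank $0$. Proposition \ref{flat} attaches a fibration to each of them. Let $f_1,\dots,f_\nu$ be the distinct fibrations so obtained, and let $F_1,\dots,F_\nu$ be the classes of their fibers. Then
$$L\equiv\sum_ad_aF_a,$$
where $d_a$ is at least the multiplicity of any component attached to $f_a$. We have $\nu\geq2$ because $L^2>0$, and $F_a\cdot F_b\geq1$ for $a\neq b$. Put $\ell_a:=L\cdot F_a$.

\smallskip

{\it The kernel on a product of fibers.} Let $D=(f_a\times\bar f_a)^*\Gamma$ be a component, of multiplicity $m$. Let $F\times\bar F'$ be the fiber over a general point of $\Gamma$, and let $t$ be a local equation of $\Gamma$ there. Near this fiber we write $B=u\,t^m$. The restriction $u_0$ of $u$ to $F\times\bar F'$ is a nonzero section of $L\boxtimes\bar L$.

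Take a component attached to some $f_b$ with $b\neq a$. As $f_b$ is finite on $F$ and on $F'$, this component cuts an oblique curve on $F\times\bar F'$. Let $\mu$ be the multiplicity of that curve in $\dv u_0$. Restricting $u_0$ to $F$ times a general point gives $1\leq\mu\leq\ell_a$.

By lemma \ref{oblique}, the form $\kappa=\partial_z\partial_w\log u_0$ is not zero. So lemma \ref{local 2} applies at a general point of $F\times\bar F'$. In particular $S$ has no pole along $D$.

\smallskip

{\it The value of $S$.} By \eqref{extremal}, $\partial_wS$ is holomorphic off the polar divisor. So $S$ has no oblique pole at all. Any other pole would meet $\Delta$, near which $S$ is holomorphic. Hence $S$ is holomorphic on $X\times\bar X$, and so it is constant.

By lemma \ref{local 2}, $S-2/m$ is the scalar curvature of $\kappa$. We evaluate this curvature along the oblique curve above, using lemma \ref{local 1} in dimension one. We get
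\begin{equation}\label{lower}
S=\frac2m+\frac2\mu\ \geq\ \frac2{d_a}+\frac2{\ell_a}.
\end{equation}

\smallskip

{\it Comparison with the average.} Put $d:=\sum_ad_a$. We have $L^2=\sum_ad_a\ell_a$ and $\ell_a+d_a\geq d$. So \eqref{lower} gives
$$S\,L^2\ \geq\ 2\sum_a(\ell_a+d_a)\ \geq\ 2\nu d.$$
By adjunction $-K_X\cdot F_a\leq2$, so \eqref{average} gives $S\,L^2\leq4d$.

Therefore $\nu=2$ and all these inequalities are equalities. This means that the general fibers are rational, that $F_1\cdot F_2=1$, and that $m=d_a$ for each component attached to $f_a$. The morphism $(f_1,f_2)$ has degree one, and it contracts no curve since $L$ is ample. So it identifies $X$ with $\PP^1\times\PP^1$.

Each $f_a$ carries a single component. The corresponding curve $\Gamma$ is symmetric, of bidegree $(1,1)$. So $B=B_1^{d_1}B_2^{d_2}$, where $B_1$ and $B_2$ are definite hermitian forms on the two factors. \qed

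\section{Einstein threefolds.}

\subsection{The orders of the poles of the volume form.}

The purpose of this section is to prove the following theorem.

\begin{thm}\label{threefolds}
Let $\omega$ be an Einstein algebraic metric on a compact threefold $X$. Then $X$ is one of
$$\PP^3,\qquad Q^3,\qquad \PP^1\times\PP^2,\qquad (\PP^1)^3,\qquad \PP(T_{\PP^2}),$$
where $Q^3$ is the smooth quadric, and $\omega$ is homogeneous.
\end{thm}

In the whole section we assume that $n=3$ and $\Ric=c\,g$. The constant $c$ is rational, since $-K_X\equiv cL$. The positivity of $c$ in the next lemma is due to Hulin [Hu.00].

\begin{lemma}\label{orders}
We have $\dv(\det g)=-c\,\dv B$ and $c>0$. So $X$ is a Fano manifold, the numbers $r_i:=c\,m_i$ are positive integers, and
$$-K_X\equiv\sum_ir_iA_i.$$
\end{lemma}

\parag{Proof} We have $\partial_z\partial_w\log(B^c\det g)=0$. Apply lemma \ref{oblique} to a suitable power of $B^c\det g$. It shows that $\dv(\det g)+c\,\dv B$ has no oblique component. This divisor misses $\Delta$, so it is zero.

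Assume that $c\leq0$ and fix $y\in X$. Then $\det g(\cdot,\bar y)$ is a nonzero holomorphic $3$-form on $X$. It is equal to $d\zeta_1\wedge d\zeta_2\wedge d\zeta_3$, where the $\zeta_j:=\partial_{w_j}\log B(\cdot,\bar y)$ are rational functions. The rational map $\zeta$ to $\mathbb C^3$ is therefore dominant, so this form has infinite $L^2$ norm. This is impossible on a compact manifold. \qed

\bigskip

We call $r_i$ the {\bf order} of $D_i$. Our task is to bound the orders from below.

As $X$ is Fano, $D_i$ is the divisor of a section $B_i$ of some bundle $A_i\boxtimes\bar A_i'$, and line bundles on $X$ are determined by their Chern classes. Since $B_i$ has no zero on $\Delta$, we have $A_i'=A_i$. The slices have no common point, so $A_i$ is generated by its sections. Let
$$f_i:X\to\Sigma_i$$
be the Stein factorization of the morphism defined by $A_i$. Then $B_i$ is pulled back from $\Sigma_i\times\bar\Sigma_i$. We call $\dim\Sigma_i\in\{1,2,3\}$ the {\bf type} of $D_i$. By proposition \ref{flat}, a component of type $2$ or $3$ has Levi rank at least $1$.

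Orders will be computed by scaling. Give nonnegative integer weights to local coordinates $z_1,z_2,z_3,w_1,w_2,w_3$, and let $W$ be the sum of the six weights. Denote by $\wt(B)$ the lowest weight in the Taylor expansion of $B$, and by $B_0$ the part of that weight. The coefficients of $B_0$ are functions of the variables of weight zero.

\begin{lemma}\label{scaling}
If $\det(\partial_z\partial_w\log B_0)$ is not identically zero, then $c\,\wt(B)=W$.
\end{lemma}

\parag{Proof} Let $\delta_\varepsilon$ be the weighted dilation. Then $\varepsilon^{-\wt(B)}B\circ\delta_\varepsilon$ tends to $B_0$ when $\varepsilon\to0$. So $\varepsilon^W(\det g)\circ\delta_\varepsilon$ has a finite nonzero limit at a general point. But $|\det g|$ and $|B|^{-c}$ are comparable, by lemma \ref{orders}. \qed

\subsection{Components of type three.}

\begin{prop}\label{type 3}
A component of type $3$ has order at least $3$.
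\end{prop}

\parag{Proof} Let $D=\dv B_1$ be such a component, with multiplicity $m$ and order $r$, and write $B=u\,B_1^m$. If its Levi rank is $2$, then $r=4$ by lemma \ref{local 1}. We assume that the Levi rank is $1$ and that $r\leq2$, and we look for a contradiction.

Let $R\times\bar R'\subset D$ be a general product of curves given by lemma \ref{leaves}. Choose rational functions $z_1,z_2,a$ on $X$ which are coordinates at the general point of $R$, such that $R=\{z_1=z_2=0\}$ and such that $dz_1$ has the direction of $\partial_zB_1$ along $R$. Choose $w_1,w_2,b$ in the same way for $\bar R'$. Trivialize the line bundles by rational sections on each factor.

Give the weight $2$ to $z_1,w_1$, the weight $1$ to $z_2,w_2$, and the weight $0$ to $a,b$. Up to terms of weight at least $3$,
$$B_1=h\,z_1+h'\,w_1+Q,\qquad Q=p\,z_2^2+2\lambda\,z_2w_2+q\,w_2^2 .$$
The coefficients, and the restriction $u_0$ of $u$, are rational functions on $R\times\bar R'$ without oblique poles. The functions $h$, $h'$ and $u_0$ are nonzero because the product is general. The function $\lambda$ is nonzero because the Levi rank is $1$.

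\smallskip

{\it First order terms.} Here $B_0=u_0\,(hz_1+h'w_1+Q)^m$, $\wt(B)=2m$ and $W=6$. At $z_2=w_2=w_1=0$ the matrix $\partial_z\partial_w\log B_0$ is triangular, with determinant
$$-\frac{2m^2\lambda h'}{h^2z_1^3}\ \partial_a\partial_b\log(u_0h^m).$$
As $r\neq3$, this vanishes by lemma \ref{scaling}. By lemma \ref{oblique}, $h$ then has no oblique zero, so it is the product of a function of $a$ and a function of $b$. By symmetry the same is true for $h'$.

We may therefore change the trivializations and rescale $z_1$ and $w_1$, using functions of one variable, so that $h=h'=1$. The new coefficients $p,\lambda,q$ still have no oblique poles.

\smallskip

{\it Second order terms.} The function $J(B_1)$ is divisible by $B_1$. Its part of weight $2$ is
$$J(z_1+w_1+Q)=Q_{z_2b}\,Q_{aw_2}-Q_{z_2w_2}\,Q_{ab},$$
where indices denote derivatives. This must be a multiple of $z_1+w_1+Q$. It does not involve $z_1$, so it is zero. The coefficients of $z_2^2$, $w_2^2$ and $z_2w_2$ give
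$$\lambda\,p_{ab}=2\lambda_ap_b,\qquad
\lambda\,q_{ab}=2\lambda_bq_a,\qquad
\lambda\lambda_{ab}-\lambda_a\lambda_b=p_bq_a .$$
The first two equations say that $p_b=\lambda^2\beta(b)$ and $q_a=\lambda^2\alpha(a)$, for rational functions $\alpha$ and $\beta$. The third becomes Liouville's equation
$$\partial_a\partial_b\log\lambda=\lambda^2\,\alpha(a)\,\beta(b).$$
The right hand side has no oblique pole. By lemma \ref{oblique}, $\lambda$ has no oblique zero, so it is a product, and the left hand side vanishes. Hence $p_b=0$ or $q_a=0$. One of these two analytic conditions holds for all general leaves. Exchanging the factors if necessary, we assume that $p_b=0$.

\smallskip

{\it Conclusion.} The slice attached to the point $b$ of $R'$ is given by $z_1=-p\,z_2^2+O(z_2^3)$. So its $2$-jet at a point of $R$ does not depend on $b$.

Near a general point of $D$, consider the map which sends $(x,\bar y)$ to the $1$-jet of $D(y)$ at $x$. Its fibers are the curves $\{x\}\times\bar R'$, and its image is a manifold of dimension $4$. Each slice lifts to a surface in this manifold. The tangent plane to a lift is determined by the $2$-jet of the slice, hence by its $1$-jet. So the lifts are integral surfaces of a single field of $2$-planes, and two lifts through the same point coincide locally.

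Therefore the germ of $D(y)$ at $x$ does not change when $y$ moves along $R'$. We obtain a prime divisor $G$ with $G\times\bar R'\subset D$, and lemma \ref{slices} gives $A\cdot R'=0$. This is impossible for a component of type $3$, since $R'$ contains a general point of $X$. \qed

\subsection{Components of type two and one.}

In this paragraph we assume that {\it all orders are at most $2$}. By proposition \ref{type 3}, all components then have type $1$ or $2$.

\begin{prop}\label{type 2}
If one component has type $2$, then all components have type $2$ and order $2$.
\end{prop}

Let $D$ be a component of type $2$, with multiplicity $m$, order $r$ and morphism $f:X\to\Sigma$. It is the pull back of a divisor $D_\Sigma\subset\Sigma\times\bar\Sigma$ whose Levi form is generically nondegenerate. Fix a general point $o\in D_\Sigma$. Choose coordinates $z_1,z_2,w_1,w_2$ centered at $o$, with weights $2,1,2,1$, in which $D_\Sigma$ has an equation
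$$t=z_1+w_1+z_2w_2+(\text{terms of weight}\geq3).$$
Let $F\times\bar F'$ be the fiber over $o$, with local coordinates $a,b$. Write $B=u\,t^m$, and let $u_0$ be the restriction of $u$ to this fiber.

If $\partial_a\partial_b\log u_0$ were not zero, lemma \ref{scaling} with the weight $0$ for $a$ and $b$ would give $r=3$. So $u_0$ has no oblique zero. A component $D_j$ of type $1$ with $A_j\cdot F>0$ would cut an oblique curve on $F\times\bar F'$. Hence
\begin{equation}\label{vertical}
A_j\cdot F>0\quad\Longrightarrow\quad D_j\ \text{has type}\ 2 .
\end{equation}

As $L$ is ample, some component satisfies $A_j\cdot F>0$. It meets $F\times\bar F'$ in fibers of both projections. Fix a crossing point $e$ of two such fibers, and center $a$ and $b$ at $e$. The same description holds over the points of $D_\Sigma$ near $o$. Since $o$ is general, these two fibers move holomorphically and their multiplicities are constant. So there are holomorphic functions $a_0,b_0$ of $(z_1,z_2,w_1,w_2)$ such that, near $e$ and up to a unit, each component $D_j\neq D$ has an equation
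\begin{equation}\label{crossing}
B_j=(a-a_0)^{k_j}(b-b_0)^{l_j}+t\,s_j ,
\end{equation}
with $s_j$ holomorphic. The set $I:=\{j\ /\ k_j\geq1,\ l_j\geq1\}$ is not empty.

Adding a function of $(z_1,z_2)$ to $a$ and a function of $(w_1,w_2)$ to $b$, we may assume that $\partial_{z_2}a_0(o)=\partial_{w_2}b_0(o)=0$. We put
$$v:=\partial_{w_2}a_0(o),\qquad v':=\partial_{z_2}b_0(o).$$
The proof of the proposition rests on the next lemma.

\begin{lemma}\label{cross}
Let $j\in I$. For $w\in\bar\Sigma$ near $0$, the curve germ
$$\gamma_w:=\{(z,a)\ /\ t(z,w)=0,\ a=a_0(z,w)\}$$
lies in a general fiber of $f_j$. Moreover $k_j=l_j=1$ and $s_j(e)=-vv'\neq0$.
\end{lemma}

\parag{Proof} Let $\bar F_w$ be the fiber of $\bar f$ over $w$. Consider the algebraic set
$$Z_w:=\{x\in X\ /\ \{x\}\times\bar F_w\subset D_j\}.$$
It contains $\gamma_w$, and it is a union of fibers of $f_j$. As $A_j\cdot F>0$, it contains no divisor, by lemma \ref{slices}. So $\gamma_w$ lies in a fiber of $f_j$ of dimension one, over some point $\phi(w)\in\Sigma_j$.

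The holomorphic map $\phi$ has generic rank $2$. Otherwise $\phi$ would be constant along a curve of points $w$. The curves $\{t(\cdot,w)=0\}$ would then stay inside a fixed curve, and $D_\Sigma$ would contain a product of two curves near $o$. This contradicts the nondegeneracy of its Levi form. The first assertion follows, since $o$ is general.

In the same way $b_0$ defines a map $\phi'(z)\in\bar\Sigma_j$ of generic rank $2$. The crossing point over $(z,w)\in D_\Sigma$ is sent by $f_j\times\bar f_j$ to $(\phi(w),\phi'(z))$. These images fill a set of dimension $3$. So $e$ lies over a general point of the divisor of $\Sigma_j\times\bar\Sigma_j$ from which $D_j$ is pulled back. Hence $dB_j(e)\neq0$, and this means that $\sigma:=s_j(e)\neq0$.

We compute the Levi form of $D_j$ at $e$ from \eqref{crossing}, in the bases $(\partial_a,\partial_{z_2})$ and $(\partial_b,\partial_{w_2})$. It is
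$$\diag(1,\ vv'+\sigma)\quad{\rm if}\ k_j=l_j=1,\qquad\qquad
\diag(0,\ \sigma)\quad{\rm otherwise}.$$
The vector $\partial_{z_2}$ is tangent to $\gamma_0$, hence to a fiber of $f_j$, so it lies in the kernel of this form. This excludes the second case and gives $\sigma=-vv'$. \qed

\parag{Proof of proposition \ref{type 2}} Put $\psi:=\log u$. Fix a general point of $F\times\bar F'$, and move from it along the line $z_1=\varepsilon$, $z_2=w_1=w_2=0$.

The $2\times2$ block of $g$ in the variables of $\Sigma\times\bar\Sigma$ satisfies \eqref{inverse}, with $J(t)=-1$ and $N=\diag(0,1)$ at $o$. The entry $\psi_{ab}$ of $g$ vanishes for $\varepsilon=0$. Taking the Schur complement of the block, we find
$$\det g=-\frac{m^2}{\varepsilon^2}\Big(\psi_{z_1ab}-\frac1m\,\psi_{aw_2}\,\psi_{z_2b}\Big)+O(\varepsilon^{-1}),$$
where the bracket is evaluated on $F\times\bar F'$.

Let us expand the bracket in a Laurent series at $e$, using \eqref{crossing}. Put $\mu:=\sum_jm_jk_j$ and $\mu':=\sum_jm_jl_j$. Up to holomorphic terms,
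$$\psi_{aw_2}=\frac{\mu\,v}{a^2},\qquad
\psi_{z_2b}=\frac{\mu'v'}{b^2},\qquad
\psi_{z_1ab}=\partial_a\partial_b\sum_j\frac{m_j\,s_j}{a^{k_j}b^{l_j}}.$$
By lemma \ref{cross}, the coefficient of $a^{-2}b^{-2}$ in the bracket is
$$-vv'\Big(\sum_{j\in I}m_j+\frac{\mu\mu'}m\Big)\neq0.$$
So $r=2$. This applies to every component of type $2$.

Assume finally that some component $D_0$ has type $1$, and choose $j\in I$. Apply \eqref{vertical} to $D$ and to $D_j$. It shows that $f_0$ is constant on the general fibers of $f$ and on those of $f_j$. By lemma \ref{cross}, $f_0$ is then constant on the surface $f^{-1}(f(\gamma_w))$, which is an open piece of a general slice of $D$. So a component of a general slice of $D$ is a fiber of $f_0$. Lemma \ref{slices} gives $A^2\equiv0$, which is impossible for a component of type $2$. \qed

\begin{prop}\label{type 1}
If all components have type $1$, they all have order $2$.
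\end{prop}

\parag{Proof} Write $D_i=(f_i\times\bar f_i)^*\Gamma_i$. It is enough to treat $D_1$. As $L$ is ample, there is a component, say $D_2$, whose fibration is different from $f_1$.

Choose a general point of $\Gamma_1$, and then a general point of $\Gamma_2$. Let $G\times\bar G'$ be a connected component of the fiber over these two points. The curves $G$ and $G'$ are components of general fibers of $(f_1,f_2)$, so they are smooth and numerically equivalent. Take coordinates $(z_1,w_1)$ on $\Sigma_1\times\bar\Sigma_1$ and $(z_2,w_2)$ on $\Sigma_2\times\bar\Sigma_2$ in which $\Gamma_i=\{z_i+w_i=0\}$. Complete them by coordinates $a$ on $G$ and $b$ on $\bar G'$.

Give the weight $k$ to $z_1,w_1$, the weight $1$ to $z_2,w_2$, and the weight $0$ to $a,b$. For all large $k$ we have
$$B_0=(z_1+w_1)^{m_1}(z_2+w_2)^{\mu}\,u_0(a,b).$$
Here $\mu\geq m_2$ does not depend on $k$, and $u_0$ is a nonzero section of $L\boxtimes\bar L$ on $G\times\bar G'$.

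Some component $D_3$ satisfies $A_3\cdot G>0$. It cuts an oblique curve on $G\times\bar G'$, and $u_0$ vanishes on this curve. So $\partial_a\partial_b\log u_0\neq0$. Lemma \ref{scaling} now gives $c\,(km_1+\mu)=2k+2$ for all large $k$. Hence $r_1=2$. \qed

\subsection{The classification.}

We use the following classical results.
\begin{enumerate}
\item A Fano threefold of index at least $3$ is $\PP^3$ or $Q^3$ [K.O.73].
\item Let $X$ be a Fano threefold with $b_2\geq2$. If $X$ has an extremal ray all of whose curves have anticanonical degree at least $3$, then $X$ is a $\PP^2$-bundle over $\PP^1$ [Mo.82].
\item A Fano threefold of index $2$ with $b_2\geq2$ is $(\PP^1)^3$, $\PP(T_{\PP^2})$, or the blow up of $\PP^3$ at a point (see [I.P.99]).
\item A K\"ahler--Einstein Fano manifold has a reductive automorphism group [Ma.57]. Its K\"ahler--Einstein metric is unique up to scale and automorphisms [B.M.87].
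\end{enumerate}

\parag{Proof of theorem \ref{threefolds}} Recall that $-K_X\equiv\sum_ir_iA_i$, where the $A_i$ are nef and nonzero and the $r_i$ are positive integers.

Assume first that $r_i\geq3$ for some $i$. If $b_2=1$, the index of $X$ is at least $3$, so $X$ is $\PP^3$ or $Q^3$. If $b_2\geq2$, choose an extremal ray on which $A_i$ is positive. All its curves have anticanonical degree at least $3$, so $X$ is a $\PP^2$-bundle over $\PP^1$. Among these bundles only the product has a reductive automorphism group.

Assume now that all orders are at most $2$. By propositions \ref{type 3}, \ref{type 2} and \ref{type 1}, they are all equal to $2$ and no $A_i$ is ample. So $X$ has index $2$ and $b_2\geq2$. The blow up of $\PP^3$ at a point is excluded, because its automorphism group is not reductive.

Each of the five remaining manifolds has a homogeneous K\"ahler--Einstein metric. By uniqueness, $\omega$ is homogeneous. \qed

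\parag{Examples} All the cases met in the proof occur.
\begin{enumerate}
\item For $Q^3\subset\PP^4$ the polar divisor is irreducible. It has type $3$, Levi rank $1$ and order $3$.
\item For $\PP^1\times\PP^2$ there is one component of type $2$ and order $3$, and one of type $1$ and order $2$.
\item For $\PP(T_{\PP^2})$ there are two components of type $2$ and order $2$. In suitable coordinates their equations are
$$t=z_1+w_1+z_2w_2\qquad{\rm and}\qquad(a+w_2)(b+z_2)-t,$$
as in lemma \ref{cross} with $v=v'=-1$.
\item For $(\PP^1)^3$ there are three components of type $1$ and order $2$.
\end{enumerate}

\section{Regular quantizations.}

\subsection{Dimensions two and three.}

\begin{cor}\label{regular}
Let $(X,\omega)$ be a compact connected K\"ahler manifold with a regular quantization. Then $(X,\omega)$ is homogeneous in each of the following cases:
\begin{enumerate}[i)]
\item $\dim X=2$;
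\item $\dim X=3$ and $c_1(X)$ is proportional to $[\omega]$. This holds when $b_2(X)=1$, and when $\omega$ is Einstein.
\end{enumerate}
\end{cor}

\parag{Proof} Let $(s_j)$ be an orthonormal basis of $H^0(X,L^k)$, with $k$ large. The function $\sum_j|s_j|^2_{h^k}$ is a positive constant, so $k\omega$ is the algebraic metric with kernel $\sum_js_j\otimes\bar s_j$.

By [Lu.00], the second coefficient in the expansion of this function for $k\to\infty$ is a nonzero multiple of the scalar curvature. So the scalar curvature is constant, as noted in [Lo.05]. Case i) now follows from theorem \ref{surfaces}.

The Ricci form of a metric of constant scalar curvature is harmonic. In case ii) it is therefore proportional to $\omega$, and theorem \ref{threefolds} applies. \qed

\section{Bibliography}

\begin{itemize}

\item{[A.L.Z.12]} Arezzo, C., Loi, A., Zuddas, F. {\it On homothetic balanced metrics}, Ann. Global Anal. Geom. 41 (2012), p. 473-491.

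\item{[B.M.87]} Bando, S., Mabuchi, T. {\it Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, in Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), p. 11-40.

\item{[B.S.00]} Berceanu, S., Schlichenmaier, M. {\it Coherent state embeddings, polar divisors and Cauchy formulas}, J. Geom. Phys. 34 (2000), p. 336-358.

\item{[C.G.R.90]} Cahen, M., Gutt, S., Rawnsley, J. {\it Quantization of K\"ahler manifolds I}, J. Geom. Phys. 7 (1990), p. 45-62.

\item{[Ca.53]} Calabi, E. {\it Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), p. 1-23.

\item{[Ch.67]} Chern, S.-S. {\it Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic curvature}, J. Differential Geom. 1 (1967), p. 21-31.

\item{[F.74]} Freeman, M. {\it Local complex foliation of real submanifolds}, Math. Ann. 209 (1974), p. 1-30.

\item{[Ha.75]} Hano, J. {\it Einstein complete intersections in complex projective space}, Math. Ann. 216 (1975), p. 197-208.

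\item{[Hu.00]} Hulin, D. {\it K\"ahler-Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000), p. 525-528.

\item{[I.P.99]} Iskovskikh, V. A., Prokhorov, Yu. G. {\it Fano varieties}, Encyclopaedia Math. Sci. 47, Springer (1999).

\item{[Kl.78]} Klembeck, P. {\it K\"ahler metrics of negative curvature, the Bergman metric near the boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets}, Indiana Univ. Math. J. 27 (1978), p. 275-282.

\item{[Ko.67]} Kobayashi, S. {\it Hypersurfaces of complex projective space with constant scalar curvature}, J. Differential Geom. 1 (1967), p. 369-370.

\item{[K.O.73]} Kobayashi, S., Ochiai, T. {\it Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), p. 31-47.

\item{[Lo.05]} Loi, A. {\it Regular quantizations of K\"ahler manifolds and constant scalar curvature metrics}, J. Geom. Phys. 53 (2005), p. 354-364.

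\item{[L.S.Z.21]} Loi, A., Salis, F., Zuddas, F. {\it Extremal K\"ahler metrics induced by finite or infinite-dimensional complex space forms}, J. Geom. Anal. 31 (2021), p. 7842-7865.

\item{[L.Z.18]} Loi, A., Zedda, M. {\it K\"ahler immersions of K\"ahler manifolds into complex space forms}, Lect. Notes Unione Mat. Ital. 23, Springer (2018).

\item{[Lu.00]} Lu, Z. {\it On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch}, Amer. J. Math. 122 (2000), p. 235-273.

\item{[Ma.57]} Matsushima, Y. {\it Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. 11 (1957), p. 145-150.

\item{[Mo.82]} Mori, S. {\it Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), p. 133-176.

\item{[Sm.67]} Smyth, B. {\it Differential geometry of complex hypersurfaces}, Ann. of Math. 85 (1967), p. 246-266.

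\item{[T.86]} Tsukada, K. {\it Einstein K\"ahler submanifolds with codimension $2$ in a complex space form}, Math. Ann. 274 (1986), p. 503-516.

\end{itemize}

\end{document}
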